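\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title{\bf Large-time behaviour of the fractional\\
fast diffusion equation at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour of nonnegative solutions of
$\partial_tu+(-\Delta)^su^m=0$ in $\ren$ at the critical exponent
$m=(N-2s)/N$, for all $0<s<1$ and $N>2s$. For bounded data with compact
support we prove uniform convergence in relative error to a profile built
from an eternal solution. We also obtain an asymptotic equivalent of
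$\|u(t)\|_\infty$, which is a power of $t$ times
$\exp(-Ct^{N/(N-2s)})$. The data enter only through $\int u_0$ and
$\int u_0^m$. The second quantity is not conserved: it is stored in the tail
by a self-similar initial layer, which we control by a weighted $L^1$
estimate. For general data we deduce the asymptotics in $L^1$ and the optimal
decay estimate in $L^\infty$.
\end{abstract}

\section{Introduction}

Diffusion by long jumps is commonly modelled by the fractional Laplacian
$(-\Delta)^s$, the operator with symbol $|\xi|^{2s}$, $0<s<1$. One of the
basic nonlinear models built on it is the fractional porous medium equation
$\partial_tu+(-\Delta)^su^m=0$, whose general theory was developed in
\cite{dPQRV}. When $N>2s$, the behaviour of solutions with finite mass changes
at the exponent
\[
m_c=\frac{N-2s}{N}.
\]
For $m>m_c$ they converge to Barenblatt solutions and decay like a power of
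time \cite{V14}. For $m<m_c$ the bounded ones vanish in finite time
\cite{dPQRV}, and the extinction profile is known for the Yamabe exponent
\cite{JX}. Recent work on fractional fast diffusion includes the theory of
initial traces \cite{RC} and integral Harnack estimates \cite{CCI}.

For $m=m_c$ the mass is conserved \cite{dPQRV}, but the scalings that preserve
it do not act on time, and there is no Barenblatt solution. As far as we know,
neither the rate of decay nor the asymptotic shape has been found. In the
local case $s=1$ the problem was analyzed formally by King \cite{K}.
Galaktionov, Peletier and V\'azquez \cite{GPV} then proved the law
$\log\|u(t)\|_\infty\sim-Ct^{N/(N-2)}$, by matching an inner region with an
outer one governed by a conservation law in the variable $\log|x|$.

Here we solve the fractional problem. Throughout the paper $m=m_c$. After
changing the unit of time we write the equation as
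\begin{equation}\label{eq}
\partial_tu+\cL u^m=0,\qquad \cL=\frac1c(-\Delta)^s,\qquad
c=\frac{2^{2s-1}\Gamma(N/2)\Gamma(s)}{\Gamma(N/2-s)} .
\end{equation}
With this choice $\cL|x|^{2s-N}=\omega\delta_0$, where
$\omega=|\mathbb S^{N-1}|$. To return to the usual equation, replace $t$ by
$ct$ in the results. We need the constants
\[
\alpha=\frac1{1-m}=\frac N{2s},\qquad A=\frac{m^\alpha}{\alpha-1},\qquad
\sigma=\frac{\Psi(1)-\Psi(s)+\Psi(\frac N2)-\Psi(\frac N2-s)}2>0,
\]
where $\Psi=\Gamma'/\Gamma$, and the quantities
\begin{equation}\label{Z}
M=\int u_0\,dx,\qquad S=\int u_0^m\,dx,\qquad
Z(t)=\Big(\frac{A\omega}{M}\Big)^{\frac{2s}{N-2s}}\,t^{\frac N{N-2s}} .
\end{equation}

\medskip
\noindent{\bf Outline of results.} The main result is Theorem \ref{main}.
For every bounded, compactly supported $u_0\ge0$, $u_0\not\equiv0$, it gives
\begin{equation}\label{asym}
u(x,t)=(1+o(1))\Big(\frac{mt}{\log(R+|x|)}\Big)^{\alpha}R^{-N}F(x/R)
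\qquad\text{as }t\to\infty,
\end{equation}
uniformly in $x\in\ren$, where
\begin{equation}\label{R}
R=R(t)=C_0\,(S/M^m)^{\frac1{2s}}\,Z^{\frac{N\sigma+m}{2s}}\,e^{Z}.
\end{equation}
In particular,
\begin{equation}\label{sup}
\|u(t)\|_\infty=(C_*+o(1))\,(M/S)^{\alpha}\,Z^{-\alpha(1+N\sigma)}\,e^{-NZ}.
\end{equation}
The profile $F$ and the constants $C_0,C_*>0$ depend only on $N$ and $s$. No
symmetry is assumed. Taking logarithms in \eqref{sup} gives the analogue of
the law of \cite{GPV}. Formula \eqref{sup} also identifies the algebraic
factor and the dependence of the constant on the data.

\medskip
\noindent$\bullet$ Our starting point is the weighted $L^1$ method, as used by
V\'azquez \cite{V21} for the fractional $p$-Laplacian. One tests the equation
with the dilations of a weight, lets the operator act on the weight, and closes
the estimate with H\"older's inequality. At the critical exponent the result
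does not depend on the dilation, and this is the key to the critical mass
conservation in \cite{V21}. In Section \ref{sec.w} we apply the method on all
dyadic annuli at once. We also choose a weight whose dilations give a family of
weighted masses that obeys a closed equation.

\medskip
\noindent$\bullet$ Section \ref{sec.tail} explains the role of $S$. The
weighted estimate shows that, for small times, distant points see the data as a
point source of strength $S$. This creates a self-similar layer that fixes the
tail of the solution, up to a shift $o(1)$ in $\log|x|$, for all later times.

\medskip
\noindent$\bullet$ For large times the mass lies beyond a front located at
$|x|=R(t)$, which advances into that tail. We locate it in Section
\ref{sec.front}. In Section \ref{sec.asym} we show that it converges to an
eternal solution $e^{-N\tau}F(e^{-\tau}x)$, and we prove the main theorem.

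\medskip
\noindent$\bullet$ Section \ref{sec.gen} treats general integrable data. Two
technical lemmas are proved in the Appendix, and a last section lists some
open questions.

\medskip
\noindent{\bf Notations.} We always write $y=\log|x|$, and we regard functions
of $y$ as radial functions of $x$. We put
\[
\mu=M/\omega,\qquad \gamma=\frac{\alpha-1}{2s},\qquad \nu=\alpha\sigma+\gamma .
\]
The identities $m\alpha=\alpha-1$, $\alpha A=m^{\alpha-1}$ and
$At^\alpha Z^{1-\alpha}=\mu$ are used often. The kernel of $\cL$ is
$k|x-x'|^{-N-2s}$, with $k>0$. Up to Section \ref{sec.gen}, the data are
nonnegative, nontrivial, bounded and supported in a ball $B_{r_0}$. Constants
$C$ may depend on the data unless the contrary is stated.

\section{The weighted estimates}\label{sec.w}

\subsection{Presentation}

We use the following known facts.

\smallskip
\noindent(F1) For $0\le u_0\in L^1\cap L^\infty$, $u_0\not\equiv0$, equation
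\eqref{eq} has a unique strong solution $u\in C([0,\infty);L^1)$. It is bounded
by $\|u_0\|_\infty$, it is continuous and positive for $t>0$, and it conserves
mass. The solution map is an order-preserving contraction in $L^1$, so it
extends to all integrable data \cite{dPQRV}.

\smallskip
\noindent(F2) The function $t^{-\alpha}u(x,t)$ is nonincreasing in $t$
\cite{BC,dPQRV}.

\smallskip
\noindent(F3) If $u_0$ is supported in $B_{r_0}$, then $u(x,t)\ge u(x',t)$
whenever $|x'|\ge|x|+2r_0$. This is the Aleksandrov reflection principle
\cite{V14}, applied to the hyperplane that bisects $x$ and $x'$.

\smallskip
The dilation $L^{-N}u(x/L,t)$ of a solution is a solution with the same mass,
and it multiplies $S$ by $L^{2s}$. The rescaling
\begin{equation}\label{resc}
u_\la(x,t)=\la^{-\alpha-N\gamma}u(\la^{-\gamma}x,\la t),\qquad 0<\la\le1,
\end{equation}
also gives a solution. It preserves $S$, and its datum is still supported in
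$B_{r_0}$.

\medskip
\noindent{\bf The weighted masses.} We define
\[
X(x,t)=\frac1\omega\int u(x',t)\frac{|x|^{N-2s}}{|x-x'|^{N-2s}}\,dx',\qquad
v=|x|^Nu,\qquad \cD f=|x|^N\cL\big(|x|^{2s-N}f\big).
\]
The weights appearing in $X$ are the dilations and rotations of a single one.
The potential $U=|x|^{2s-N}X$ satisfies $\cL U=u$. Hence $\cL$ annihilates
$U(t)-U(0)+\int_0^tu^m$. This function belongs to $L^q$ for $q>1/m$, so it is
zero. Therefore, for $x\neq0$ and $t>0$,
\begin{equation}\label{dual}
\partial_tX=-v^m,\qquad \cD X=v .
\end{equation}
In particular $X$ is bounded and $X\le C|x|^{N-2s}$. We also put
\[
W(x,t)=X(x,0)-X(x,t)=\int_0^tv^m\,dt' .
\]
By (F3), $v(x,t)\le C\int_{|x'|>|x|/2}u(t)$ for large $|x|$. Thus $W\to0$ and
$X\to\mu$ as $|x|\to\infty$, uniformly for bounded $t$; note that
$X(x,0)=\mu+O(1/|x|)$. By (F2), $W$ is a concave function of $t^\alpha$, we
have
\begin{equation}\label{vW}
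v^m\le\alpha W/t\le C/t,
\end{equation}
and for $0<h<t/2$
\begin{equation}\label{quot}
\Big(1-\frac{Ch}t\Big)\frac{X(t)-X(t+h)}h\le v^m(t)\le
\Big(1+\frac{Ch}t\Big)\frac{X(t-h)-X(t)}h .
\end{equation}

\subsection{Main estimate}

Let $\varphi(x)=(1+|x|)^{-N-2s}$, $\varphi_r(x)=\varphi(x/r)$ and
$E_r=\{r\le|x|<2r\}$.

\begin{theorem}\label{weighted}
Let $t>0$ and $q(r)=r^{2s}t^{\alpha-1}$. With $C$ independent of $r$ and $t$,
\begin{align}
\int_{E_r}u(t)\,dx&\le Ctr^{-2s}(1+q(r))&&\text{for }r\ge2r_0,\label{w1}\\
\int_{|x|>2r_0}u^m(t)\,\varphi_r\,dx&\le C\big(q(r)^{1-m}+q(r)\big)
&&\text{for }r>0.\label{w2}
\end{align}
\end{theorem}

\begin{proof}
(i) Put $I(r)=\sup_{t'\le t}\int u^m(t')\varphi_r$. By H\"older's inequality,
$I(r)\le Cr^{2s}M^m$. Hence $J=\sup_{r\ge2r_0}I(r)/(1+q(r))$ is finite.

Take $0\le\chi\in C_c^\infty(\{|x|>1/2\})$ with $\chi=1$ on $E_1$. Then
$|\cL[\chi(\cdot/\rho)]|\le C\rho^{-2s}\varphi_\rho$, and $\chi(\cdot/\rho)$
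vanishes on the support of $u_0$ when $\rho\ge2r_0$. Testing the equation gives
\begin{equation}\label{w3}
\int_{E_\rho}u(t')\le Ct\rho^{-2s}I(\rho),\qquad t'\le t .
\end{equation}

(ii) We apply H\"older's inequality and the critical relation $N(1-m)=2s$:
\[
\int_{E_\rho}u^m(t')\le C\rho^{2s}\big(t\rho^{-2s}I(\rho)\big)^m
=Cq(\rho)^{1-m}I(\rho)^m\le CJ^m\big(q(\rho)^{1-m}+q(\rho)\big).
\]
Multiply by $\min\{1,(r/\rho)^{N+2s}\}$ and add over $\rho=2^jr_0$, $j\ge1$.
This bounds the left side of \eqref{w2}, at every time $t'\le t$, by
$CJ^m(q(r)^{1-m}+q(r))$. The integral of $u^m$ over $B_{2r_0}$ is bounded, so
$J\le C+CJ^m$. Therefore $J\le C$, and both estimates follow.
\end{proof}

\begin{corollary}\label{cor}
The integral $\int|u_\la^m(t)-u_\la^m(0)|\,\varphi\,dx$ is bounded for
$t\le1$ and tends to $0$ as $t\to0$, uniformly in $\la\in(0,1]$. Moreover,
$\int_{E_r}u_\la(1)\le C(1+r^{-2s})$ for $r\ge2r_0\la^\gamma$.
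\end{corollary}

\begin{proof}
The first integral equals $\int|u^m(\la t)-u_0^m|\,\varphi_{\la^{-\gamma}}$.
By \eqref{w2} it is at most $C\|u(\la t)-u_0\|_1^m+C(t^m+t^{\alpha-1})$. The
second statement is \eqref{w1} after rescaling.
\end{proof}

\noindent{\bf Comparative remarks.} Estimates of this type go back to Herrero
and Pierre \cite{HP}, and their fractional weighted forms are due to
\cite{BV1,V21}. The point of \eqref{w2} is that it controls $u^m$ up to the
distance $t^{-\gamma}$, which tends to infinity as $t\to0$. The use of
potentials is classical \cite{P}. The idea of combining them with (F2) to get
pointwise bounds like \eqref{quot} comes from \cite{BV2}.

\section{Self-similarity of the initial layer}\label{sec.tail}

\subsection{Ordering of the tails}

\begin{lemma}\label{order}
Let $u,\tilde u$ be solutions with $S<\tilde S$. There are $\rho_0,t_0>0$ such
that $W_\la(x,t)\le\tilde W_{\la'}(x,t)$ for $|x|\ge\rho_0$, $t\le t_0$ and all
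$\la,\la'\in(0,1]$. Here $W_\la$ is the function $W$ associated with $u_\la$.
\end{lemma}

\begin{proof}
Let $B_{r_0}$ contain both supports. Take $\delta>0$ small and
$\rho_0=2r_0/\delta$. Below, $o(1)$ refers to $t\to0$ with $\delta$ fixed, and
it is uniform in $\la,\la'$.

(i) Let $\rho_0\le\rho\le2\rho_0$. Consider smooth probability densities
$\chi^\pm$ supported in the shells where $|x|/\rho$ lies between $1\pm\delta$
and $1\pm2\delta$. We take them to be dilations of two fixed functions. Then
$|\cL\chi^\pm|\le C_\delta\varphi$ in $\ren$, and
$-\cL\chi^\pm=k\rho^{-N-2s}(1+O(\delta))$ in $B_{r_0}$. By Corollary \ref{cor},
\[
\int u_\la(t)\chi^\pm=-\int_0^t\!\!\int u_\la^m\,\cL\chi^\pm
=kt\rho^{-N-2s}\big(S+O(\delta)+o(1)\big).
\]
By (F3), the values of $u_\la(t)$ on $|x|=\rho$ lie between these two averages.
The same holds for $\tilde u_{\la'}$. So, for $\delta$ and then $t_0$ small,
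$w=W_\la-\tilde W_{\la'}\le0$ when $\rho_0\le|x|\le2\rho_0$ and $t\le t_0$.

(ii) Suppose that $w>0$ somewhere in $\{|x|\ge\rho_0\}\times[0,t_0]$. For small
$\delta'>0$, the function $w-\delta't$ has a positive maximum over this set at
a point $(x_0,t)$ with $|x_0|>2\rho_0$ and $t>0$. There $\partial_tw>0$, so
$\cD w=\tilde v_{\la'}-v_\la<0$. On the other hand, Lemma \ref{touch} gives
\[
\cD w(x_0,t)\ge k|x_0|^{-2s}\int_0^t\!\!\int_{B_{\rho_0}}
(\tilde u_{\la'}^m-u_\la^m)\frac{|x_0|^{N+2s}}{|x_0-x'|^{N+2s}}\,dx'dt' .
\]
The last quotient is bounded in $B_{\rho_0}$ and equals $1+O(\delta)$ in
$B_{r_0}$. By Corollary \ref{cor} the inner integral is
$\tilde S-S+O(\delta)+o(1)$. This is positive for $\delta$ and $t_0$ small, a
contradiction.
\end{proof}

\subsection{The profile of the layer}

By a dilation we may normalize the data. {\sl From here until Theorem
\ref{main} we assume that $S=1$.}

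\begin{theorem}\label{layer}
There are a continuous, positive, nonincreasing function $H$ on $\re$ and a
number $b$, both depending only on $N$ and $s$, with the following properties.
For every solution, every $\theta>0$ and every $\eta_0\in\re$ there is $t_0>0$
such that
\begin{equation}\label{sand}
H(\eta+\theta)\le t^{-\alpha}W(x,t)\le H(\eta-\theta)
\quad\text{if }t\le t_0\text{ and }\eta=y+\gamma\log t\ge\eta_0 .
\end{equation}
Moreover,
\begin{equation}\label{Hinf}
H(\eta)=A\big(\eta-\nu\log\eta-b+o(1)\big)^{1-\alpha}
\qquad\text{as }\eta\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
(i) {\sl Construction.} Put $G(\xi,t)=t^{-\alpha}W(t^{-\gamma}\xi,t)$, so that
$W_\la(x,t)=t^\alpha G(t^\gamma x,\la t)$. Lemma \ref{order}, used at time
$t_0$, says that
\[
G(\xi,t)\le\tilde G(\xi,t')\qquad\text{for }t,t'\le t_0,\quad
|\xi|\ge\rho_0t_0^\gamma ,
\]
and $t_0$ may be decreased at will. Fix a radial solution $u^\circ$ with $S=1$
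and set $H(\log|\xi|)=\limsup_{t\to0}G^\circ(\xi,t)$. Comparing $u$ with the
dilations of $u^\circ$ by $e^{\pm\theta}$, we obtain \eqref{sand}. It follows
that $H$ is finite, positive and nonincreasing, and that $H(\infty)=0$.

By \eqref{sand}, $W_\la(x,t)\to t^\alpha H(y+\gamma\log t)$ as $\la\to0$ at the
points of continuity of $H$. The $W_\la$ are concave in $t^\alpha$. Hence $H$
is locally Lipschitz, and the time derivatives converge except for countably
many values of $y+\gamma\log t$. Thus $v_\la(x,1)\to g(y)$ almost everywhere,
where $g$ is nonincreasing and
\begin{equation}\label{gH}
g^m=\alpha H+\gamma H' .
\end{equation}
By \eqref{vW} the convergence is locally bounded in $\ren\setminus\{0\}$.
Corollary \ref{cor} gives
\begin{equation}\label{gleft}
g(\eta)\le C(1+e^{-2s\eta}).
\end{equation}

(ii) {\sl An integral equation.} Let $K$ and $\kappa$ be the kernels of Lemma
\ref{calc}. We claim that
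\begin{equation}\label{HT}
H=T-\kappa*g,\qquad\text{where }T(\eta)=\int_\eta^\infty g<\infty .
\end{equation}
Let $\phi\in C_c^\infty(\re)$, and let $\overline W_\la(y)$ be the spherical
mean of $W_\la(\cdot,1)$. Conservation of mass gives
\[
\int\phi\,\overline W_\la\,dy=\frac1\omega\int(u_\la(1)-u_\la(0))\chi\,dx,
\qquad \chi(x)=\int\phi(y')\big(1-K(y'-y)\big)dy' .
\]
The function $\chi$ is a constant minus the Riesz potential of a radial test
function. It is smooth and bounded, and $\chi=O(|x|^2)$ at the origin. Let
$\psi_r$ be the usual cutoff, equal to $1$ in $B_r$ and to $0$ outside
$B_{2r}$.

For $r\le1$ we have $|\cL(\chi\psi_r)|\le Cr^{2-2s}\varphi$. By the equation
and Corollary \ref{cor}, the part $\chi\psi_r$ of $\chi$ contributes
$O(r^{2-2s})$. For large $L$, the part $\chi(1-\psi_L)$ contributes at most a
constant times
\[
\int u_\la(1)(1-\psi_L)=\int_0^1\!\!\int u_\la^m\,\cL\psi_L
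\le CL^{-2s}\int|x|^{2s-N}W_\la(x,1)\varphi_L\,dx .
\]
This tends to $0$ as $L\to\infty$, uniformly for small $\la$. Indeed, the last
integral is bounded over $B_1$ by Corollary \ref{cor}, and
$W_\la(x,1)\le H(y-1)$ outside $B_1$. In particular $T$ is finite. On the
remaining annulus we pass to the limit $\la\to0$. Then we let $r\to0$ and
$L\to\infty$, using \eqref{gleft}. We get $H=(1-K)*g$, which is \eqref{HT}.

(iii) {\sl First approximation.} Define $\zeta(\eta)$ by
$T=A\zeta^{1-\alpha}$. Then $\zeta\to\infty$ as $\eta\to\infty$, and
$g=(m/\zeta)^\alpha\zeta'$. By \eqref{gH} and \eqref{HT},
\begin{equation}\label{zeta}
\zeta'=\Big(\frac{g^m}{\alpha T}\Big)^{1/m}
=\Big(1-\frac{\kappa*g}T+\frac{\gamma H'}{\alpha T}\Big)^{1/m}.
\end{equation}
Since $\kappa\ge0$ and $H'\le0$, we have $0\le\zeta'\le1$. Let $\eta$ be large.
Then $g(\eta-h)\le C\zeta(\eta)^{-\alpha}$ for $h\le\zeta(\eta)/2$. For larger
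$h$, \eqref{gleft} gives $\kappa(h)g(\eta-h)\le Ce^{-(2-2s)h}$. Hence
$\kappa*g=O(\zeta^{-\alpha})$, and so $H(\eta)-H(\eta+1)=O(\zeta^{-\alpha})$.

Integrating \eqref{gH} over $[\eta,\eta+1]$ and using the monotonicity of $g$
and $H$, we find
\[
0\le-\gamma H'(\eta)\le(\alpha+\gamma)\big(H(\eta)-H(\eta+1)\big).
\]
So $H'=O(\zeta^{-\alpha})$. Now \eqref{zeta} gives $\zeta'=1+O(1/\zeta)$, and
therefore $\zeta\sim\eta$.

(iv) {\sl Second approximation.} For $|h|\le\zeta/2$ we now know that
$g(\eta-h)=(m/\zeta)^\alpha(1+O((1+|h|)/\zeta))$. Since $\int\kappa=\sigma$, it
follows that $\kappa*g=\sigma(m/\zeta)^\alpha+O(\zeta^{-\alpha-1})$. Also
$H'/T=H'/H+O(\zeta^{-2})$. We insert this in \eqref{zeta}:
\[
\zeta'=1-\alpha\sigma(\log\zeta)'+\frac\gamma{\alpha-1}(\log H)'+O(\eta^{-2}).
\]
By \eqref{HT}, $H=A(\zeta+\sigma+o(1))^{1-\alpha}$. Integration shows that
$\zeta+\nu\log\zeta-\eta$ has a finite limit, and \eqref{Hinf} follows.
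\end{proof}

\subsection{The tail at positive times}

\begin{corollary}\label{tail}
For every fixed $t>0$, as $|x|\to\infty$,
\[
X(x,t)=\mu-At^\alpha\big(y-\nu\log y+\gamma\log t-b+o(1)\big)^{1-\alpha}.
\]
\end{corollary}

\begin{proof}
Fix $t_*>0$ and $\theta>0$, and take $t_0<t_*$ as in \eqref{sand}. Let
$Q^\pm(y,t)$ be smooth and bounded on $\re\times[t_0,t_*]$, and equal to
\[
\mu-At^\alpha(y-\nu\log y+\gamma\log t-b\pm2\theta)^{1-\alpha}
\]
for large $y$. Let $\psi(y)$ be smooth, bounded and nonincreasing, and equal to
$y^{-\alpha-1/2}$ for $y\ge1$. By Lemma \ref{calc} with $L=y/2$, and because
$\nu=\alpha\sigma+\gamma$, there is $y_1$ such that for $y\ge y_1$
\[
\cD Q^\pm\ge\frac{y^{-\alpha}}C,\qquad
|\partial_tQ^\pm+(\cD Q^\pm)^m|\le\frac{C\log y}{y^{\alpha+1}}\le C\psi,
\qquad|\cD\psi|\le\frac{C\psi}y .
\]
By Theorem \ref{layer} we may also assume that $Q^-\le X\le Q^+$ for $t=t_0$,
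$y\ge y_1$.

Let $w=\pm(X-Q^\pm)-C_1e^{C_2t}\psi$, where $C_1\ge1$ is so large that $w<0$
for $y\le y_1$. Note that $w\to0$ as $|x|\to\infty$. If $w$ is positive
somewhere, it has a positive maximum with $y>y_1$ and $t>t_0$. There
$\partial_tw\ge0$ and, by Lemma \ref{touch},
$\pm(\cD Q^\pm-v)\le C_1e^{C_2t}|\cD\psi|$. We use the inequality
$|a_1^m-a_2^m|\le a_1^{m-1}|a_1-a_2|$ with $a_1=\cD Q^\pm$ and $a_2=v$, and
obtain
\[
\partial_tw\le\pm\big((\cD Q^\pm)^m-v^m\big)+C\psi-C_1C_2e^{C_2t}\psi
\le(C'-C_2)C_1e^{C_2t}\psi ,
\]
with $C'$ independent of $C_1$ and $C_2$. This is a contradiction for $C_2>C'$.
Hence $w\le0$. Since $\psi=o(y^{-\alpha})$ and $\theta$ is arbitrary, the
result holds at time $t_*$.
\end{proof}

\section{Location of the front}\label{sec.front}

The function $Q(z,t)=\mu-At^\alpha z^{1-\alpha}$ vanishes at $z=Z(t)$, and
\[
Q_z=(mt/z)^\alpha,\qquad Q_t=-(mt/z)^{\alpha-1}.
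\]
In view of Corollary \ref{tail}, the expected position and height of the front
are
\begin{equation}\label{Ya}
Y(t)=Z+\nu\log Z-\gamma\log t+b,\qquad
a(t)=\Big(\frac{mt}Z\Big)^\alpha=\frac{(\alpha-1)\mu}Z .
\end{equation}

\subsection{The barriers}

Let $0<\theta\le1$. Let $f\ge0$ be a smooth function on $\re$ that vanishes
near $+\infty$ and whose first three derivatives are bounded by $1$. Put
\[
\ell^\pm(z,t)=\nu\log z-\gamma\log t+b
\pm\big(\theta+f(\log(z/t))-z^{-1/2}\big).
\]
For $z\ge1$ we have $|\partial_z^j\ell^\pm|\le Cz^{-j}$ for $j=1,2,3$, and
$|t\ell^\pm_t|\le C$, with $C=C(N,s)$. Moreover,
\begin{equation}\label{ell}
z\ell^\pm_z+t\ell^\pm_t=\alpha\sigma\pm\tfrac12z^{-1/2}.
\end{equation}
The upper barrier is $\overline X(y,t)=Q(z,t)$, where $z>Z$ is defined by
\[
y=z+\ell^-(z,t)+\ve^{-1}\log p,\qquad p=1-e^{-\ve(z-Z)} .
\]
The lower barrier is $\underline X(y,t)=Q(z,t)$ if $y=z+\ell^+(z,t)$ with
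$z>Z$, and $\underline X=0$ for smaller $y$. Both are well defined and
nondecreasing in $y$ when $Z$ is large. We also set
$\Pi(\eta)=\ve^{-1}\log(1+e^{\ve\eta})$, so that
$\Pi^{-1}(z-Z)=z-Z+\ve^{-1}\log p$.

\begin{lemma}\label{barriers}
There are $\ve\in(0,N-2s)$, $Z_0$ and $c_0>0$, depending only on $N$ and $s$,
such that the following holds when $Z(t)\ge Z_0$.

{\rm(a)} $\cD\overline X>0$ and $\partial_t\overline X+(\cD\overline X)^m>0$.

{\rm(b)} $\partial_t\underline X+(\cD\underline X)_+^m<0$ wherever
$\underline X>0$.

{\rm(c)} $\cD\Pi>0$ and $(\cD\Pi)^m-\Pi'\ge c_0(\Pi(\eta)-\eta_+)$.
\end{lemma}

\begin{proof}
Here all constants depend only on $N$ and $s$. Let $\ve$ be small and
$Z\ge\ve^{-2}$, and put $E=\ve(1-p)+\ve^{-3}z^{-2}\le2\ve$.

(a) Write $\ell=\ell^-$. Since $mtZ'=Z$, implicit differentiation gives
$z_y=p/(1+p\ell_z)$ and
\[
-\partial_t\overline X=\Big(\frac{mt}z\Big)^{\alpha-1}\frac p{1+p\ell_z}
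\Big[1+\ell_z+\frac{mt\ell_t}z+\frac{(1-p)(z-Z)}{pz}\Big].
\]
The last term in the bracket is at most $\sqrt{1-p}/(\ve z)\le E$. Hence
\[
-\partial_t\overline X=(mt/z)^{\alpha-1}p\,\big[1+mt\ell_t/z+O(E)\big].
\]
Let $P=\partial_y\overline X=(mt/z)^\alpha p/(1+p\ell_z)$. Using
$p_z=\ve(1-p)$ we find
\[
(\log P)_y=-\alpha/z+O(E),\qquad(\log P)_{yy}=O(E),
\]
so that $P_{yy}=O(PE)$. The logarithmic $y$-derivatives of $P$ and $E$ are
$O(\ve)$. Therefore $|P_{yy}(y+h)|\le Ce^{s|h|}P(y)E(y)$ for small $\ve$, and
Lemma \ref{calc} with $L=\infty$ yields
\[
\cD\overline X=(mt/z)^\alpha p\,\big[1+(\alpha\sigma-z\ell_z)/z+O(E)\big]>0 .
\]
Now we use $p^{m-1}\ge1+(1-m)(1-p)$ and \eqref{ell}:
\[
\frac{\partial_t\overline X+(\cD\overline X)^m}{(mt/z)^{\alpha-1}p}
\ge\frac{1-m}2(1-p)+\frac m2z^{-3/2}-CE .
\]
The right side is positive if we choose first $\ve$ small and then $Z_0$ large.

(b) Let $\widetilde X=Q(z,t)$ for $y=z+\ell^+$, $z\ge Z/2$, and continue it by
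a constant for smaller $y$. Then $\underline X=\widetilde X_+$, so
$\cD\underline X\le\cD\widetilde X$ where $\underline X>0$. We repeat the
computation for $\widetilde X$ with $p=1$, using Lemma \ref{calc} with $L=z/4$.
The extra error is $O(\mu e^{-sz/4})$, which is $O(z^{-2}(mt/z)^\alpha)$. We
get
\[
\partial_t\widetilde X+(\cD\widetilde X)^m
=(mt/z)^{\alpha-1}\big[-\tfrac m2z^{-3/2}+O(z^{-2})\big]<0 .
\]

(c) Put $p=\Pi'$. Then $\Pi''=\ve p(1-p)$, and Lemma \ref{calc} gives
$\cD\Pi=p\,[1+O(\ve(1-p))]$. As before,
$(\cD\Pi)^m-p\ge\frac{1-m}4p(1-p)$. Finally,
$\Pi-\eta_+\le4\ve^{-1}p(1-p)$.
\end{proof}

\subsection{Comparison}

\begin{theorem}\label{front}
Let $0<\theta\le1$ and take the barriers with $f=0$. Then
$\underline X\le X\le\overline X$ for all $x\ne0$ and all sufficiently large
$t$. In particular, for such $t$,
\begin{equation}\label{Xbound}
(y-Y-\theta)_+-o(1)\le X(x,t)/a(t)\le\Pi(y-Y+\theta).
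\end{equation}
The upper bound holds for all $x$, and the lower one holds uniformly for
bounded $y-Y$.
\end{theorem}

\begin{proof}
(i) By Corollary \ref{tail}, $X(x,t)\le X(x,1)<\mu$ for $t\ge1$ outside a fixed
ball. By \eqref{vW}, $u\le C\min\{1,t^{-1/m}|x|^{-N}\}$, so $X\to0$ uniformly
in that ball. We can therefore fix $t_1$ with $Z(t_1)\ge Z_0$ and
$X(\cdot,t_1)<\mu$ everywhere.

(ii) We choose $f$ so that the barriers are in the right order at time $t_1$.
For $f=0$ this is true in a region $y\ge y_2$, by Corollary \ref{tail}. It
remains true there for any $f\ge0$, because $f$ raises $\overline X$ and lowers
$\underline X$.

For $y\le y_2$ we have $X\le\min\{\mu_1,Ce^{(N-2s)y}\}$ with $\mu_1<\mu$. Let
$f$ be equal to a large constant $n$ on a half-line that extends sufficiently
far to the right. Then $\underline X=0$ for $y\le y_2$. In the same region
$\overline X(y)=\overline X{}^0(y+n)$, where $\overline X{}^0$ is the barrier
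with $f=0$. This function increases to $\mu$, and it is comparable to
$e^{\ve y}$ as $y\to-\infty$. Since $\ve<N-2s$, we get $\overline X\ge X$ for
$n$ large.

(iii) The differences $X-\overline X$ and $\underline X-X$ tend to $0$ as
$y\to\pm\infty$, uniformly on each interval $[t_1,t_2]$. At a positive maximum
of the first one, Lemma \ref{touch} would give
\[
0=\partial_tX+v^m\ge\partial_t\overline X+(\cD\overline X)^m>0 .
\]
At a positive maximum of the second one we have $\underline X>0$, and part (b)
of Lemma \ref{barriers} gives a contradiction in the same way. So the order is
kept for all $t\ge t_1$.

(iv) Since $Z/t\to\infty$, for large $t$ we have $f(\log(z/t))=0$ for all
$z\ge Z$. This proves the first claim. For the upper barrier we have
$Q\le a\,(z-Z)$ and $y-Y+\theta\ge\Pi^{-1}(z-Z)$. For the lower one,
$Q=a\,(z-Z+o(1))$ and $y-Y-\theta=z-Z+o(1)$ when $z-Z$ is bounded. This gives
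\eqref{Xbound}.
\end{proof}

\section{Asymptotic behaviour}\label{sec.asym}

\subsection{The eternal solution}

Let $R=e^{Y(t)}$ and $a=a(t)$, and consider the solutions
\[
u^t(\xi,\tau)=a^{-1}R^Nu(R\xi,\,t+a^{1-m}\tau).
\]
Their weighted masses are $X^t(\xi,\tau)=a^{-1}X(R\xi,t+a^{1-m}\tau)$. Since
$a^{1-m}=mt/Z$, we have, locally uniformly in $\tau$,
\begin{equation}\label{shift}
Y(t+a^{1-m}\tau)-Y(t)\to\tau,\qquad a(t+a^{1-m}\tau)/a(t)\to1
\qquad\text{as }t\to\infty .
\end{equation}

\begin{theorem}\label{inner}
There is a positive, continuous, radial function $F$, depending only on $N$ and
$s$, such that $u^t(\xi,\tau)\to e^{-N\tau}F(e^{-\tau}\xi)$ locally uniformly
in $\ren\times\re$ as $t\to\infty$. The function $|\xi|^NF(\xi)$ is
nondecreasing in $|\xi|$ with limit $1$, and $\cL F^m={\rm div}(\xi F)$ in the
sense of distributions.
\end{theorem}

\begin{proof}
(i) {\sl A uniform bound.} Since $a^m=\alpha\mu/t$, \eqref{vW} gives $v\le Ca$.
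Suppose that, for some $\beta>0$,
\begin{equation}\label{boot}
X(x,t)\le Ca\,(|x|/R)^\beta\qquad\text{for all $x$ and all large $t$}.
\end{equation}
By \eqref{Xbound} this is true for $0<\beta\le\ve$. Using \eqref{quot} with
$h=a^{1-m}$, and \eqref{shift}, we get
$v\le Ca\min\{1,(|x|/R)^{\beta/m}\}$. We insert this in the definition of $X$.
If $\beta/m\ne N-2s$, we recover \eqref{boot} with the exponent
$\min\{\beta/m,N-2s\}$. Starting from a suitable $\beta$, we reach the exponent
$N-2s=mN$ in finitely many steps. One more use of \eqref{quot} gives
\begin{equation}\label{ubound}
u^t(\xi,\tau)\le C(1+|\xi|)^{-N}
\end{equation}
for bounded $\tau$ and large $t$.

Hence the potentials $U^t=|\xi|^{2s-N}X^t$ are locally bounded and
equicontinuous in $\ren\times\re$. Put $\eta=\log|\xi|-\tau$. Since $\theta$ is
arbitrary in \eqref{Xbound}, every subsequential limit $X_\infty$ of $X^t$
satisfies
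\begin{equation}\label{limit}
\eta_+\le X_\infty(\xi,\tau)\le\Pi(\eta).
\end{equation}

(ii) {\sl Uniqueness of the limit.} Let $X_i=\lim X_i^n$, $i=1,2$, be two such
limits, possibly for different data. We take a convex combination with a strict
supersolution, a standard device for Hamilton--Jacobi equations \cite{I}. Fix
$\tau_0<\tau_1$, let $\vartheta=e^{-c_0(\tau-\tau_0)}$, and set
\[
w^n=X_1^n-(1-\vartheta)X_2^n-\vartheta\,\Pi(\eta),\qquad w=\lim w^n .
\]
By \eqref{limit}, $w\le0$ at $\tau=\tau_0$, and $w\le\Pi-\eta_+$, which tends
to $0$ as $|\eta|\to\infty$.

Suppose that $w-\delta(\tau-\tau_0)$ is positive somewhere in
$\tau_0\le\tau\le\tau_1$, for some $\delta>0$. Then it attains its maximum on a
compact subset of $\{\xi\ne0,\ \tau>\tau_0\}$. For $L$ large and then $n$
large, the maximum of $w^n-\delta(\tau-\tau_0)$ over
$\{|\log|\xi||\le L\}\times[\tau_0,\tau_1]$ is attained near that set. We have
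$|w^n|\le C(1+|\log|\xi||)$. So Lemma \ref{touch} gives
$\cD w^n\ge-Ce^{-sL}$ at the maximum point, with $C$ independent of $L$ and
$n$. Since the $m$-th power is concave and subadditive, at that point
\[
(v_1^n)^m\ge(1-\vartheta)(v_2^n)^m+\vartheta(\cD\Pi)^m-Ce^{-msL}.
\]
Therefore
\[
\delta\le\partial_\tau w^n\le
\vartheta\big[\Pi'-(\cD\Pi)^m+c_0(\Pi-X_2^n)\big]+Ce^{-msL}.
\]
By Lemma \ref{barriers}(c) and \eqref{limit}, the bracket is at most $o(1)$ as
$n\to\infty$. This is a contradiction for large $L$.

Thus $w\le0$. Letting $\tau_0\to-\infty$ we get $X_1\le X_2$, and by symmetry
$X_1=X_2$.

(iii) {\sl The profile.} The whole family $X^t$ therefore converges, and the
limit does not depend on the data. Rotating the data shows that the limit is
radial. By \eqref{shift} it is invariant under
$(\xi,\tau)\mapsto(e^h\xi,\tau+h)$. So $X_\infty=\Phi(\eta)$.

By (F2) the function $\Phi$ is convex, and by \eqref{limit} its derivative goes
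from $0$ to $1$. Put $V=(\Phi')^{1/m}$ and $F(\xi)=|\xi|^{-N}V(\log|\xi|)$. By
\eqref{quot}, $u^t(\xi,\tau)\to e^{-N\tau}F(e^{-\tau}\xi)$ whenever $\eta$ is a
point of continuity of $V$. With \eqref{ubound} we can pass to the limit in the
equation, which gives the equation for $F$. We can also pass to the limit in
the definition of $X^t$, which gives $\Phi=K*V$. Differentiating,
\[
V^m=K*dV\qquad\text{almost everywhere},
\]
where $dV$ is a probability measure. Hence $V>0$. If $K(0)<\infty$, then $K$ is
bounded and continuous, so $V$ is continuous. If $K(0)=\infty$, the bound
$V\le1$ excludes atoms of $dV$, and $V$ is again continuous.

The potential of $F$ is continuous and has a value $U_*>0$ at the origin. So
$\Phi(\eta)\sim U_*e^{(N-2s)\eta}$ as $\eta\to-\infty$. By convexity this
relation may be differentiated, and we get $F^m(\xi)\to(N-2s)U_*$ as $\xi\to0$.
Thus $F$ is continuous and positive in $\ren$.

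(iv) {\sl Uniform convergence.} By \eqref{quot}, $(u^t)^m$ lies between the two
one-sided difference quotients of $-U^t$ in $\tau$ with any fixed step, up to
factors $1+o(1)$. These quotients converge locally uniformly as $t\to\infty$.
Since $F$ is continuous, their limits tend locally uniformly to
$(e^{-N\tau}F(e^{-\tau}\xi))^m$ as the step goes to $0$.
\end{proof}

\subsection{Convergence in relative error}

\begin{theorem}\label{main}
Let $0<s<1$, $N>2s$ and $m=(N-2s)/N$. There are constants $C_0,C_*>0$,
depending only on $N$ and $s$, with the following property. Let $u$ solve
\eqref{eq} with a bounded, compactly supported datum $u_0\ge0$,
$u_0\not\equiv0$. Define $Z(t)$ by \eqref{Z} and $R(t)$ by \eqref{R}, and let
$F$ be the profile of Theorem \ref{inner}. Then \eqref{asym} holds uniformly in
$x\in\ren$, and \eqref{sup} holds, as $t\to\infty$.
\end{theorem}

\begin{proof}
(i) By a dilation it is enough to consider $S=1$. We substitute
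$t^\alpha=\mu Z^{\alpha-1}/A$ in \eqref{Ya} and use $\gamma/\alpha=m/(2s)$.
This shows that $e^Y$ is the function $R$ of \eqref{R}, with
$C_0=e^b(A\omega)^{m/(2s)}$.

(ii) Fix $L$ large. In the region $y\le Y+L$ we have $\log(R+|x|)/Z\to1$
uniformly. So \eqref{asym} follows there from Theorem \ref{inner}.

(iii) Let $y\ge Y+L$, and define $z$ by $y=z+\nu\log z-\gamma\log t+b$. For
large $t$ we have $z\ge Z+L/2$. Put $h=mLt/(8z)$. If $|t'-t|\le h$, then
$Z(t')\le Z(t)+L/4$, and Theorem \ref{front} with $\theta=1$ gives
\[
X(x,t')=\mu-At'^{\,\alpha}(z+O(1))^{1-\alpha},
\]
with $O(1)$ independent of $L$, $x$ and $t$. Now \eqref{quot} implies
\[
v^m(x,t)=(mt/z)^{\alpha-1}\big(1+O(1/L)+O(L/Z)\big).
\]
In this region $z/\log(R+|x|)\to1$ uniformly, and $(|x|/R)^NF(x/R)$ lies in
$[V(L),1]$. Letting first $t\to\infty$ and then $L\to\infty$, we obtain
\eqref{asym}.

(iv) It follows that $\|u(t)\|_\infty\sim aR^{-N}\|F\|_\infty$. This is
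\eqref{sup}, with $C_*=(\alpha-1)\|F\|_\infty/(\omega C_0^N)$.
\end{proof}

\noindent{\bf Remark.} By Corollary \ref{tail}, $\int u^m(t)\,dx$ does not stay
bounded on any interval $(0,t_0)$. Nevertheless its initial value can be read
from \eqref{sup}. This memory is produced by the jumps, through the constant
$k>0$ in Lemma \ref{order}. The term $m/(2s)$ in the exponent of \eqref{R} has
the same origin.

\section{General integrable data}\label{sec.gen}

For $M>0$ consider the function
\[
\mathcal N_M(x,t)=|x|^{-N}\Big(\frac{mt}{\log|x|}\Big)^\alpha
\mathbf 1_{\{\log|x|>Z(t)\}},
\]
which has mass $M$. It is the N-wave of the conservation law
$v_t+(v^m)_y=0$, as in \cite{GPV}.

We will use the symmetrization theorem of V\'azquez and Volzone \cite{VV},
valid for $0<m\le1$. Let $u_0,\tilde u_0\ge0$ be integrable, with $\tilde u_0$
radially nonincreasing. Assume that $\int_Eu_0\le\int_{B_r}\tilde u_0$ whenever
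$|E|=|B_r|$. Then the solutions satisfy the same inequalities for all $t>0$. In
particular, $\|u(t)\|_\infty\le\|\tilde u(t)\|_\infty$.

\begin{theorem}\label{general}
Let $0\le u_0\in L^1(\ren)$ have mass $M>0$. Then
$\|u(t)-\mathcal N_M(t)\|_1\to0$ as $t\to\infty$. If $u_0$ is also bounded,
then
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C(N,s)\,\|u_0\|_\infty\,(1+Z)^{-\alpha(1+N\sigma)}e^{-NZ}
\qquad\text{for all }t>0,
\end{equation}
and $\log\|u(t)\|_\infty/Z(t)\to-N$.
\end{theorem}

\begin{proof}
(i) Let $u_0$ be bounded with compact support, and let $\delta>0$. By
\eqref{asym}, $u/\mathcal N_M\to1$ uniformly for $y\ge(1+\delta)Z$. This region
carries the mass $(1+\delta)^{1-\alpha}M$ of $\mathcal N_M$, and both functions
have total mass $M$. Letting $\delta\to0$ we get convergence in $L^1$. The
general case follows from the contraction property and the identity
$\|\mathcal N_M-\mathcal N_{M'}\|_1=|M-M'|$.

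(ii) By the symmetrization theorem, it is enough to prove \eqref{smooth} for
the datum $\|u_0\|_\infty\mathbf 1_{B_r}$ of mass $M$. The scalings of the
equation transform this datum into $\mathbf 1_{B_1}$ and leave \eqref{smooth}
invariant. For that datum the estimate follows from \eqref{sup} and (F1).

(iii) By (i), the ball $\{y\le(1+\delta)Z\}$ carries a fixed positive mass for
large $t$. Hence $\|u(t)\|_\infty\ge c_\delta e^{-N(1+\delta)Z}$. Together with
\eqref{smooth}, this proves the last claim.
\end{proof}

By \eqref{sup}, the dependence on $t$ in \eqref{smooth} is optimal. It is
attained by every nontrivial bounded datum with compact support.

\section{Appendix}

\begin{lemma}\label{touch}
Let $w$ be continuous in $\ren\setminus\{0\}$, with $|w|\le C(1+|y|)$. Assume
that the distribution $\cD w$ is continuous near $x_0\neq0$, and that
$w\le w(x_0)$ in a neighbourhood $\Omega$ of $x_0$. Then
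\[
\cD w(x_0)\ge k|x_0|^N\int_{\ren\setminus\Omega}
\frac{(w(x_0)-w(x'))\,|x'|^{2s-N}}{|x_0-x'|^{N+2s}}\,dx' .
\]
In particular, $\cD w\ge0$ at a global maximum.
\end{lemma}

\begin{proof}
The function $\phi=|x|^{2s-N}(w-w(x_0))\mathbf 1_\Omega$ is nonpositive and
vanishes at $x_0$. Since $\cD1=0$, the distribution $\cL\phi$ is continuous
near $x_0$, and $|x_0|^N\cL\phi(x_0)$ is the left side minus the right side.
Suppose that this number is negative. Add to $\phi$ a small test function with
a strict global maximum at $x_0$, and mollify. The resulting smooth function
has a global maximum near $x_0$ at which $\cL$ is negative. This is impossible.
\end{proof}

Let $K(h)$ be the mean of $|e_1-e^{-h}e'|^{2s-N}$ over $e'\in\mathbb S^{N-1}$.
The spherical mean of $X$ is then $\omega^{-1}\int u(x')K(y-\log|x'|)\,dx'$.
For radial functions this says that $X=K*v$.

\begin{lemma}\label{calc}
{\rm(a)} Let $f$ be a function of $y$ with at most linear growth, of class
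$C^3$ in $(y-L,y+L)$, where $1\le L\le\infty$. Then, with $C=C(N,s)$,
\begin{align*}
|\cD f-f'+\sigma f''|(y)\le{}&C\sup_{|h|<L}e^{-s|h|}|f'''(y+h)|\\
&+Ce^{-sL}\big(\|f\|_\infty+|f'(y)|+|f''(y)|\big).
\end{align*}
The last term is omitted if $L=\infty$.

{\rm(b)} The function $K:\re\to(0,\infty]$ is continuous, and it is finite for
$h\ne0$. The function $\kappa=K-\mathbf 1_{(0,\infty)}$ is nonnegative and
$\int\kappa=\sigma$. It is $O(e^{-2h})$ as $h\to\infty$ and $O(e^{(N-2s)h})$ as
$h\to-\infty$.
\end{lemma}

\begin{proof}
(a) The classical formula for the fractional Laplacian of a power gives
$\cD e^{\la y}=\Lambda(\la)e^{\la y}$ for $-2s<\la<N$, where
\[
\Lambda(\la)=\frac{4^s}c\,
\frac{\Gamma(\frac{N-\la}2)\,\Gamma(s+\frac\la2)}
{\Gamma(\frac\la2)\,\Gamma(\frac{N-\la}2-s)}=\la-\sigma\la^2+O(\la^3).
\]
Differentiating at $\la=0$, we see that $\cD f=f'-\sigma f''$ for quadratic
polynomials. Subtract from $f$ its second Taylor polynomial at $y$. In polar
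coordinates, the remainder $r(h)$ contributes $-\int r(h)j(h)\,dh$, where
\[
j(h)=ke^{2sh}\int_{\mathbb S^{N-1}}|e_1-e^he'|^{-N-2s}\,de' .
\]
We have $j(h)\le C|h|^{-1-2s}$ for $|h|\le1$ and $j(h)\le Ce^{-2s|h|}$ for
$|h|\ge1$. The estimate follows.

(b) Continuity at $h=0$ follows from $|e_1-re'|\ge|e_1-e'|/2$, by dominated
convergence if $K(0)<\infty$ and by Fatou's lemma otherwise. The function
$|e_1-x|^{2s-N}$ is smooth and subharmonic in $B_1$, because $s<1$. Hence
$K\ge1$ for $h>0$, and $K=1+O(e^{-2h})$ as $h\to\infty$. The behaviour at
$-\infty$ is clear. Finally, for $0<\la<N-2s$ the formula for the Riesz
potential of a power reads $\int Ke^{-\la h}dh=1/\Lambda(\la)$. So
\[
\int\kappa\,e^{-\la h}dh=\frac1{\Lambda(\la)}-\frac1\la\to\sigma
\qquad\text{as }\la\to0 .\qedhere
\]
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ Compact support is used in (F3) and in Theorem
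\ref{weighted}. It is natural to ask whether \eqref{sup} holds for all bounded
data with $\int u_0^m<\infty$, and what replaces it when this integral
diverges. For such data we have proved only Theorem \ref{general}.

\smallskip
\noindent$\bullet$ The constants $C_0$ and $C_*$ are defined through the
universal profiles $H$ and $F$. We do not know closed formulas for them.

\smallskip
\noindent$\bullet$ Section \ref{sec.tail} needs $s<1$ in an essential way.
Formula \eqref{R} should not be extrapolated to the local equation.

\smallskip
\noindent$\bullet$ The same problem can be posed for the fractional
$p$-Laplacian at $p=2N/(N+s)$. A weighted estimate is available from
\cite{V21} when $sp<1$, but a substitute for \eqref{dual} would be needed.

\noindent{\bf Keywords:} fractional fast diffusion, critical exponent,
asymptotic behaviour, weighted estimates, eternal solutions.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35R11, 35B40, 35K55,
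35C06.

\end{document}
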